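\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\epsilon}
\newcommand{\indic}[1]{\mathbf{1}_{\{#1\}}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{Splitting trees stopped by arbitrary clocks:\\ Vervaat's transformation and a converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In a splitting tree, individuals have i.i.d.\ lifetimes and give birth at a constant rate. Give each individual a clock, let $T_k$ be the time of the $k$-th ring in the population, and let $N_t$ be the population size at time $t$. For exponential clocks independent of the lifetimes, Lambert and Trapman identified the contour of the tree stopped at $T_1$ with the Vervaat transform of a reflected L\'evy process. This explained why $N_{T_1}$ is geometric.

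We prove such an identity for every $k$, with no assumption on the joint law of lifetime and ringing ages. In particular, $N_{T_1}$ is geometric, given that it is positive, whatever the clocks. Given the gaps between the first $k$ rings, $N_{T_k}$ is a sum of at most $k$ copies of this geometric variable. The identity extends to the trees coded by all L\'evy processes without negative jumps; in infinite variation the geometric law becomes exponential. Finally, we prove a converse: a Crump--Mode--Jagers population has geometric size at the first ring for every clock if and only if it is a splitting tree.
\end{abstract}

\section{Introduction}

Let the individuals of a population carry i.i.d.\ \emph{marks} with law $\mu$ on a standard Borel space. A mark $m$ specifies a lifetime $V(m)\in(0,\infty]$ and a set $\cD(m)\subset(0,\infty)$ of \emph{ringing ages}, with finitely many points in each bounded interval. We list these ages increasingly as $D_1,D_2,\ldots$, completing the list by $\infty$, and write $D:=D_1$. Given the marks, individuals independently give birth at rate $b>0$ throughout their lives. The population starts from one progenitor born at time $0$, and its genealogy is a \emph{splitting tree} \cite{GK,L}.

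An individual born at time $\alpha$ is alive on $(\alpha,\alpha+V]$, and its clock rings at the times $\alpha+a$, $a\in\cD$. We write $N_t$ for the number of individuals alive at time $t$, $T_k\le\infty$ for the time of the $k$-th ring, and $T:=T_1$. Apart from the non-triviality condition $\mu(D<\infty)>0$, the law of $(V,\cD)$ is arbitrary. If births are infections, a ring may be the end of an incubation period, a test on a fixed day after infection, a screening at discharge from hospital, or a laboratory result that arrives after the patient has left.

The best understood case is that of clocks ringing at a constant rate $\delta$ during life. There $N_T$ is geometric given $\{T<\infty\}$, as Trapman and Bootsma \cite{TB} deduced from Kitaev's work on the processor-sharing queue \cite{K}. Lambert and Trapman \cite{LT} found the path identity behind this fact. Take the L\'evy process associated with the tree, reflect it below its supremum, and stop it at its last zero before an independent exponential time. Conditioned to be non-trivial, this path has a Vervaat transform distributed as the contour of the tree stopped at $T$. By other methods, Ball and Neal studied the population size given the times of the first $k$ detected deaths. They obtained mixtures of negative binomial laws for exponential lifetimes \cite{BN1}, and mixtures of sums of zero-modified geometric variables for phase-type lifetimes \cite{BN2}. They also allow rates that vary with calendar time, which we do not.

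Our main result is a Vervaat identity for all clocks and all $k$ (Theorem \ref{thm:all}). At the first ring, the identity of \cite{LT} needs only one change, the addition of an independent excursion which carries the ring (Theorem \ref{thm:first}). So the geometric law does not depend on the clocks being memoryless. For example, if clocks ring only during life and $p:=\PP(T<\infty)$, then
\begin{equation}\label{eq:intro}
\PP(N_T=n\mid T<\infty)=(1-q)\,q^{n-1},\qquad 1-q=\frac{\mu(e^{-bpD})}{p}.
\end{equation}
Given the gaps between the first $k$ rings, $N_{T_k}$ is a sum of at most $k$ i.i.d.\ geometric variables, for any lifetime distribution (Corollary \ref{cor:k}). The assumption $b<\infty$ can also be removed. Theorem \ref{thm:levy} covers all the splitting trees of Lambert and Uribe Bravo \cite{LU}, including those of infinite variation.

Trapman and Bootsma \cite{TB} also raised the case of an infectivity which varies during the infectious period. We show that the result cannot be extended in this direction. Among all Crump--Mode--Jagers populations in which births occur strictly within lifetimes, splitting trees are exactly those for which $N_T$ is geometric for every clock (Theorem \ref{thm:conv}). This requires no moment or regularity assumption.

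The idea of gluing the end of the contour to its beginning comes from \cite{LT}. Our way of using it is close to the theory of Markov loop measures. See \cite{LJ} for the decomposition of loops into excursions, and \cite{Lu} for the decomposition of diffusion loops at their minimum, which extends Vervaat's theorem \cite{V}.

\section{Marked splitting trees and L\'evy processes}

By a \emph{path} we mean a c\`adl\`ag function $w$ on an interval $[0,\zeta]$, without negative jumps, each jump of which has a mark. A path may end with a jump, and may begin with a jump from a prescribed value $w(0-)$. A jump at time $s$ with mark $m$ \emph{carries rings} at the levels $w(s-)+a$, $a\in\cD(m)$. We write $w_1w_2$ for concatenation, and $w_{[0,s)}$ for the path stopped at time $s$ at the value $w(s-)$. Set
\[
I(w):=\inf_s\, w(s-),\qquad \kappa(w):=\text{number of rings of $w$ at negative levels}.
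\]

A \emph{loop} is a path with $w(\zeta)=w(0-)$. Our loops will reach their infimum at a single point of the circle obtained by identifying their two ends. Cutting there, before any jump, we write $w=w^\leftarrow w^\rightarrow$. The \emph{Vervaat transform} of $w$ is
\[
w':=w^\rightarrow w^\leftarrow-I(w).
\]
For a non-negative measurable function $F$ of a time and a path, we set
\[
\widehat F(w):=F(-I(w),w'),
\]
with $\widehat F(w)=0$ if $w$ has infinite duration. Note that $\widehat F(w_1w_2)=\widehat F(w_2w_1)$.

Let $\Pi:=b\mu$ and $\NN:=b\PP$. Let $Y$ be the process in $(-\infty,0]$ which decreases at unit speed and, at each atom $(s,m)$ of a Poisson measure with intensity $ds\,\Pi(dm)$, makes a jump with mark $m$ from $Y_{s-}$ to $(Y_{s-}+V(m))\wedge0$. It is a L\'evy process reflected below $0$. Under $P_0$ it starts from $0$. Under $P_{a,m}$ it begins with a jump of mark $m$ from $Y_{0-}=-a$. Let $\tau_{-t}:=\inf\{s>0:Y_{s-}=-t\}$, which is a.s.\ finite for $t>0$.

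The jumping contour $X^{(t)}$ of the tree truncated at time $t$ has one jump per individual born before $t$. This jump goes from the birth time to the smaller of $t$ and the death time, and we give it the mark of the individual. Between jumps the contour descends along lifetimes at unit speed, and it stops at $0$. Thus $N_t$ is the number of jumps ending at $t$, and $\kappa(X^{(t)}-t)$ is the number of rings strictly before $t$. Let $C_t$ be the operation which deletes the parts of a path above level $t$, shortening the jumps across $t$ and keeping their marks. We use three facts.

\begin{itemize}
\item[(F1)] Given that the progenitor has mark $m$, the path $X^{(t)}-t$ is distributed as $Y_{[0,\tau_{-t})}$ under $P_{t,m}$. For $t<h$ we have $X^{(t)}=C_tX^{(h)}$, and $C_t$ turns the process reflected below $h$ into the process reflected below $t$.
\item[(F2)] Let $dL^x_s(w)$ be the counting measure of the times $s>0$ at which $w(s-)=x$. For the paths above and $G\ge0$,
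\[
\int ds\,G(s,w(s))=\int dx\int dL_s^x(w)\,G(s,x).
\]
\item[(F3)] Record each excursion of $Y$ above its running infimum as a pair $(t,e)$, where $-t$ is its starting level and $e-t$ is the excursion. These pairs form a Poisson measure with intensity $\indic{t>-Y_0}\,dt\,\NN(X^{(t)}\in de)$.
\end{itemize}

Fact (F1) is Lambert's theorem \cite[Theorem 4.3]{L}, with marks drawn independently given the lifetimes. Fact (F2) is a change of variables. For (F3), observe that when $Y$ is at its infimum $-t$, it descends at unit speed and starts an excursion at rate $b$, and that this excursion has the law described in (F1).

The path identities are proved in Section \ref{sec:main}. Section \ref{sec:app} derives their consequences for population sizes and ages, and its last statement gathers the explicit formulae. Section \ref{sec:conv} proves the converse. Throughout, $E(Z,A)$ means $E(Z\mathbf 1_A)$, and likewise for other measures. An event involving $N_{T_k}$ is understood to include $\{T_k<\infty\}$.

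\subsection{Why the law of the clocks should not matter}

The following heuristic is not used in the proofs. On $\{N_t=n\}$, gluing the two ends of $X^{(t)}-t$ gives a cycle of $n$ excursions below $0$, the deepest of which has depth $t$. The event $\{T\in dt\}$ asks that no excursion carry a ring below $0$, and that one of them carry a ring at $0$. These conditions concern each excursion separately, and do not involve $t$.

Among excursions of depth less than $t$ with no ring below $0$, let $q(t)$ be the weight of the ordinary ones and $r(t)$ the weight of those ringing at $0$. The deepest excursion is either the ringing one or one of the $n-1$ others. So we expect
\[
b\,\PP(N_T=n,T\in dt)=q^{n-1}\,dr+(n-1)\,r\,q^{n-2}\,dq=d\big(r\,q^{n-1}\big),
\]
which integrates to a geometric sequence. The proof avoids densities by starting the loop at the individual whose clock rings.

\section{Main general results}\label{sec:main}

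\subsection{The contour seen from a ring}

\begin{prop}\label{prop:loop}
Almost surely no two rings are simultaneous. For any $F\ge0$,
\begin{equation}\label{eq:loop}
\NN\Big(\sum_{\rm rings}F(t,X^{(t)})\Big)=\int\Pi(dm)\sum_{a\in\cD(m)}E_{a,m}\int dL_s^{-a}(Y)\,\widehat F\big(Y_{[0,s)}\big),
\end{equation}
where $t$ on the left denotes the time of the ring.
\end{prop}

\begin{proof}
For $t\ge a$ and a path $w$ ending at level $t-a$, set
\[
K_{a,m}(t,w):=E_{a,m}\,F\big(t,\ w\,(t+Y_{[0,\tau_{-t})})\big).
\]
Write $\varnothing$ for the empty path. We show that both sides of \eqref{eq:loop} equal
\begin{equation}\label{eq:middle}
\int\Pi(dm)\sum_{a\in\cD(m)}\Big\{K_{a,m}(a,\varnothing)+\int_a^\infty dt\ \NN\int dL_s^{t-a}(X^{(t)})\,K_{a,m}\big(t,X^{(t)}_{[0,s)}\big)\Big\}.
\end{equation}

Consider the left-hand side. By monotone convergence we may assume that $F(t,\cdot)=0$ for $t\ge h$. By (F1), the rings of the progenitor give the first term of \eqref{eq:middle}. Any other ring before $h$ is carried by a jump of $X^{(h)}$ at a positive time, and these jumps arrive with intensity $ds\,\Pi(dm)$. A jump from $x$ with mark $m$ has a ring at $t=x+a$ for each $a\in\cD(m)$. The operation $C_t$ turns the path from this jump onwards into a copy of $t+Y_{[0,\tau_{-t})}$ under $P_{a,m}$, independent of the past. By the compensation formula, these rings contribute
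\[
\int\Pi(dm)\sum_{a\in\cD(m)}\NN\int ds\,K_{a,m}\Big(X^{(h)}_s+a,\ C_{X_s^{(h)}+a}\,X^{(h)}_{[0,s)}\Big).
\]
Apply (F2) and put $t=x+a$. Since $C_t$ preserves the passages at level $t-a$ and maps $X^{(h)}$ to $X^{(t)}$, we get the second term of \eqref{eq:middle}.

Now consider the right-hand side. The first atom of $dL^{-a}(Y)$ is $s=\tau_{-a}$. The corresponding loop has its infimum $-a$ at its base point, so it contributes $K_{a,m}(a,\varnothing)$. Every later atom $s$ lies inside an excursion $(t,e)$ above the running infimum, with $t>a$. If $s=\tau_{-t}+u$, the loop $Y_{[0,s)}$ reaches its infimum $-t$ only at time $\tau_{-t}$, and its Vervaat transform is
\[
e_{[0,u)}\,\big(t+Y_{[0,\tau_{-t})}\big).
\]
The path $Y_{[0,\tau_{-t})}$ depends only on the excursions with index smaller than $t$. The compensation formula for the Poisson measure in (F3) therefore gives the second term of \eqref{eq:middle}.

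Finally, $Y$ spends zero time in any fixed countable set of levels. By the compensation formula, a.s.\ no jump of $Y$ at a positive time carries a ring at level $0$. Apply \eqref{eq:loop} with $F(t,w)$ the indicator that $w$ has at least two rings at level $t$. The right-hand side vanishes, so rings are not simultaneous.
\end{proof}

\subsection{Independent excursions at the $k$-th ring}

Let $\nu$ be the law under $P_0$ of $Y$ stopped at its first return to $0$, terminal jump included. An excursion which never returns has $I=-\infty$ a.s. Under $P_{a,m}$, let $\rho:=\inf\{s\ge0:Y_s=0\}$, so that $\rho=0$ when $V(m)\ge a$. Define a second measure on excursions by
\begin{equation}\label{eq:nustar}
\nu^*(G):=\int\Pi(dm)\sum_{a\in\cD(m)}\int\nu(d\eps)\int dL_s^{-a}(\eps)\,E_{a,m}\Big(G\big(\eps_{[0,s)}\,Y_{[0,\rho]}\big),\ \rho<\infty\Big).
\end{equation}
In words, an excursion is interrupted at level $-a$ by the birth of an individual who rings at age $a$, and is then run until it returns to $0$. Thus $\nu^*$ is the Palm measure of an excursion with a ring at level $0$.

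\begin{thm}\label{thm:all}
For any $n,k\ge1$ and $F\ge0$,
\begin{multline*}
\NN\big(F(T_k,X^{(T_k)}),\,N_{T_k}=n\big)\\
=\int\nu^*(d\eps_1)\,\nu(d\eps_2)\cdots\nu(d\eps_n)\,\widehat F(\eps_1\cdots\eps_n)\,\indic{\kappa(\eps_1)+\cdots+\kappa(\eps_n)=k-1}.
\end{multline*}
\end{thm}

\begin{proof}
Since rings are not simultaneous, a ring at time $t$ is the $k$-th if and only if $\kappa(X^{(t)}-t)=k-1$. So the left-hand side is obtained from \eqref{eq:loop} by keeping the loops which have $\kappa=k-1$ and exactly $n$ jumps to $0$.

A loop with $n$ jumps to $0$ has the form
\[
Y_{[0,\rho]}\,\eps_2\cdots\eps_n\,\eps_{[0,s)},
\]
where $\eps_2,\ldots,\eps_n,\eps$ are the $n$ excursions following time $\rho$, and $s$ is integrated against $dL^{-a}_s(\eps)$. By the strong Markov property, these excursions are independent with law $\nu$, up to the first infinite one. Moving the last piece to the front changes neither $\widehat F$ nor $\kappa$. After integration over $(m,a)$, the excursion $\eps_1:=\eps_{[0,s)}Y_{[0,\rho]}$ so created is distributed according to \eqref{eq:nustar}.
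\end{proof}

\subsection{Vervaat's transformation at the first ring}

Call an excursion \emph{silent} if it is finite and $\kappa=0$. Under $P_0$, let $M$ be the number of excursions of $Y$ before the first one which is not silent, and let $Y_M$ denote their concatenation. Set
\[
q:=\nu(\text{silent}),\qquad r:=\nu^*(\kappa=0).
\]

\begin{thm}\label{thm:first}
We have $0<r<\infty$, $q<1$, and
\[
\PP(N_T=n)=\frac rb\,q^{n-1},\qquad n\ge1.
\]
Let $\eps^*$ have law $\nu^*(\cdot\mid\kappa=0)$ and be independent of $Y$. Then, conditional on $\{N_T\ge1\}$,
\[
\big(N_T,\ T,\ X^{(T)}\big)\ \overset{d}{=}\ \big(M+1,\ -I(\eps^*Y_M),\ (\eps^*Y_M)'\big).
\]
\end{thm}

\begin{proof}
The first display is Theorem \ref{thm:all} with $k=1$ and $F=1$. Choose $t$ with $\mu(D\le t)>0$. Whatever the mark of the progenitor, the population survives up to time $t$ with positive probability. Hence $0<\sum_{n\ge1}rq^{n-1}\le b$, which gives $0<r<\infty$ and $q<1$.

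On $\{M=n-1\}$, the excursions making up $Y_M$ are distributed according to $(1-q)$ times the $(n-1)$-fold product of $\nu(\cdot,\text{silent})$. Theorem \ref{thm:all} thus reads
\[
\EE\big(F(T,X^{(T)}),N_T=n\big)=\frac{r}{b(1-q)}\,E\big(\widehat F(\eps^*Y_M),M+1=n\big),
\]
and the constant in front is $\PP(N_T\ge1)$.
\end{proof}

\begin{rem}
Suppose that, given $V$, the set $\cD$ is a Poisson process of rate $\delta$ on $(0,V]$. Erase the ring at level $0$ in \eqref{eq:nustar}. By Mecke's formula, the sum over $a$ becomes $\delta\int_0^{V}da$. Then (F2) and the compensation formula give $\nu^*=\delta\nu$ on finite excursions. The jumps of an excursion of duration $\zeta$ have total size $\zeta$, so it is silent with probability $e^{-\delta\zeta}$. Forgetting the rings, $Y_M$ is therefore distributed as $Y$ stopped at its last zero before an independent exponential time of parameter $\delta$, and $\eps^*Y_M$ as $Y_M$ given $M\ne0$. This is the main theorem of \cite{LT}.
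\end{rem}

\subsection{Trees coded by general L\'evy processes}

In this subsection only, $X$ is any L\'evy process without negative jumps which is not a subordinator. Killing is allowed and is treated as a jump of size $+\infty$. In finite variation we scale time so that the drift is $-1$. Lambert and Uribe Bravo \cite[Theorem 2]{LU} constructed a measure $\NN$ on locally compact ordered measured trees with the following property. For each $t$, the contour $X^{(t)}$ of the truncated tree is distributed as an It\^o excursion of $X$ above its infimum, reflected below $t$ and stopped at $0$. We normalise It\^o's measure by the local time $-\inf X$, which agrees with $\NN=b\PP$ above. We mark the individuals, that is, the jumps, independently given their lifetimes, and call $\Pi$ the resulting intensity of marks. Again $Y$ is $X$ reflected below $0$.

Our three facts remain available. Fact (F3) is It\^o's theorem. In place of (F1), $X^{(t)}$ is strong Markov with the transitions of $t+Y$, and the truncations are again related by $C_t$. The initial jump of $X^{(t)}$ has intensity $\Pi$ in finite variation, and there is none in infinite variation. Fact (F2) is unchanged in finite variation \cite{FP,L}. In infinite variation it holds with $L^x$ the usual local time, which is a.s.\ continuous in $s$ for each $x$ \cite[Chapter V]{B}.

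In infinite variation we need a measure of population size. Obtain $Y$ by applying $C_0$ to the process reflected below $1$, and let $\ell$ be the local time at $0$ which $Y$ inherits. Let $\nu$ be the corresponding It\^o measure, and let $Y^l$ be $Y$ stopped when $\ell$ first exceeds $l$. Let $Z_t$ be the total local time $\ell$ of $X^{(t)}-t$. It can be read off the path by counting small excursions below $t$. By (F2), $Z_t\,dt$ is the image under the height function of the mass measure of the tree, which is Lebesgue measure on contour time.

In infinite variation we also allow \emph{Poisson rings}. These fall on the tree with intensity $\delta\ge0$ times the mass measure, and ring at their height. (In finite variation they can be included in the marks.) All paths then carry such points at rate $\delta$, and $\kappa$ counts them too. Let $\circ$ be the path of zero duration made of one such ring. Let $\nu^*_\delta$ be the measure \eqref{eq:nustar} plus an atom of mass $\delta$ at $\circ$. In all cases, $T_k$ is the time of the ring preceded by exactly $k-1$ others, and is infinite if there is no such ring.

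\begin{thm}\label{thm:levy}
If $X$ has finite variation, Theorem \ref{thm:all} holds as stated. If $X$ has infinite variation, then for any $k\ge1$ and $F\ge0$, as measures in $l>0$,
\[
\NN\big(F(T_k,X^{(T_k)}),\,T_k<\infty,\,Z_{T_k}\in dl\big)=dl\int\nu_\delta^*(d\eps)\,E_0\big(\widehat F(\eps Y^l),\ \kappa(\eps Y^l)=k-1\big).
\]
In particular, for $0<y\le\infty$, $Z_T$ is exponential given $\{T<y,Z_T>0\}$ whenever this event has finite positive measure.
\end{thm}

\begin{proof}
The proof of Proposition \ref{prop:loop} uses only (F1)--(F3) and the compensation formula, so \eqref{eq:loop} holds for the rings carried by jumps. In infinite variation the term $K_{a,m}(a,\varnothing)$ disappears from both sides, because there is no initial jump and $dL^{-a}$ does not charge $\tau_{-a}$. In finite variation the zeros of $Y$ are isolated and are reached by jumps, so the proof of Theorem \ref{thm:all} applies unchanged.

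Assume infinite variation. The loops in \eqref{eq:loop} with positive local time at $0$ are those with $s>\rho$. Apply the compensation formula for excursions away from $0$ to the excursion $\eps$ straddling $s$. The loop becomes $Y_{[0,\rho]}\,\widetilde Y^l\,\eps_{[0,s)}$, integrated against $dl\,\nu(d\eps)\,dL^{-a}_s(\eps)$, where $\widetilde Y$ is independent with law $P_0$. Moving the last piece to the front gives
\begin{equation}\label{eq:jumprings}
\NN\Big(\sum_{\text{rings of jumps}}F(t,X^{(t)})\indic{Z_t>0}\Big)=\int_0^\infty dl\int\nu^*(d\eps)\,E_0\widehat F(\eps Y^l).
\end{equation}
For the Poisson rings, Mecke's formula, (F2) and the strong Markov property give
\[
\NN\Big(\sum_{\text{Poisson rings}}F(t,X^{(t)})\Big)=\delta\int_0^\infty dt\ \NN\int d\ell_s(X^{(t)}-t)\,E_0F\big(t,\ X^{(t)}_{[0,s)}\,(t+\circ\,Y_{[0,\tau_{-t})})\big).
\]
Under $P_0$, the measure $d\ell$ is carried by the excursions of $Y$ above its infimum. So, by (F3) and the argument used for the right-hand side of \eqref{eq:loop}, the last expression equals
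\begin{equation}\label{eq:poissonrings}
\delta\,E_0\int d\ell_s\,\widehat F(\circ\,Y_{[0,s)})=\delta\int_0^\infty dl\,E_0\widehat F(\circ\,Y^l).
\end{equation}
As before, the loops in \eqref{eq:loop} and \eqref{eq:poissonrings} have only one ring at level $0$, so rings are not simultaneous. The loop $\eps Y^l$ has local time $l$ at $0$. Adding \eqref{eq:jumprings} and \eqref{eq:poissonrings} and restricting to $\kappa=k-1$ proves the identity.

Finally, take $k=1$ and $F=\indic{t<y}$. Since the excursions of $Y$ form a Poisson process, the density in $l$ is
\[
\nu^*_\delta(\kappa=0,\,I>-y)\,\exp\big(-l\,\nu(\kappa\ge1\text{ or }I\le-y)\big).\qedhere
\]
\end{proof}

\begin{rem}
Suppose that all rings are Poisson rings. Let $\mathbf e$ be an independent exponential time of parameter $\delta>0$, and let $w$ be $Y$ stopped at its last zero before $\mathbf e$. Forgetting the rings, the theorem says that under $\NN(\cdot\mid T<\infty)$ the triple $(Z_T,T,X^{(T)})$ is distributed as $(\ell_{\mathbf e},-I(w),w')$.
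\end{rem}

\section{Applications and explicit formulae}\label{sec:app}

We return to $b<\infty$. Fix $y\in(0,\infty]$ and set $q_y:=\nu(\kappa=0,I>-y)$, so that $q_y\le q_\infty=q<1$. In Theorem \ref{thm:all}, the event $\{T_k<y\}$ becomes the product condition that $I(\eps_i)>-y$ for every $i$.

\subsection{The population size given the observations}

Let $\mathcal O_k$ consist of the gaps between $T_1,\ldots,T_k$, together with the mark and age of the individual responsible for each of these rings. It does not include $T_1$, since the date at which an outbreak began is usually unknown.

\begin{cor}\label{cor:k}
Conditional on $\{T_k<y,N_{T_k}\ge1\}$, we can write
\[
N_{T_k}=G_1+\cdots+G_J,\qquad 1\le J\le k,
\]
where, given $(J,\mathcal O_k)$, the $G_i$ are i.i.d.\ and equal $n\ge1$ with probability $(1-q_y)q_y^{n-1}$. In particular, the conditional law of $N_{T_k}$ given $\mathcal O_k$ is a mixture of at most $k$ negative binomial laws, whose common parameter depends neither on $k$ nor on the observations.
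\end{cor}

\begin{proof}
In Theorem \ref{thm:all}, call $\eps_i$ \emph{active} if $i=1$ or $\kappa(\eps_i)\ge1$. There are $J\le k$ active excursions, and they determine $\mathcal O_k$. Let $G_i-1$ be the number of silent excursions immediately following the $i$-th active one. On $\{T_k<y,J=j\}$, the active excursions and the values $g_i$ of the $G_i$ are distributed under $\NN$ according to
\[
\nu^*(de_1,I>-y)\prod_{i=2}^j\nu(de_i,\kappa\ge1,I>-y)\ \indic{\sum_i\kappa(e_i)=k-1}\ \prod_{i=1}^jq_y^{g_i-1}.
\]
The result follows from this product form.
\end{proof}

\subsection{Summary in terms of scale functions}

Assume now that clocks ring only during life, that is, $\cD\subset(0,V]$. Then $N_{T_k}\ge1$ on $\{T_k<\infty\}$. For $z\in[0,1)$, with $0^0=1$, set
\[
\psi_z(\lambda):=\lambda-b+b\,\mu\big(z^{\#\cD}e^{-\lambda V}\big),\qquad\lambda>0.
\]
This is the Laplace exponent of the L\'evy process $X^z$ with slope $-1$ in which a mark $m$ produces a jump of size $V(m)$ with probability $z^{\#\cD(m)}$, and an infinite jump otherwise. Let $\varphi_z$ be the unique positive root of $\psi_z$. The scale function $W_z$ is the continuous function on $[0,\infty)$ with Laplace transform $1/\psi_z$, and $W_z(0)=1$. Started from $x\in[0,t]$, the process $X^z$ hits $0$ before exceeding $t$ with probability $W_z(t-x)/W_z(t)$. As $t\to\infty$, this probability increases to $e^{-\varphi_zx}$ \cite[Chapter VII]{B}. Define
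\[
u_z(a):=\frac{W_z(y-a)}{W_z(y)}\,\indic{a<y}\quad\text{if }y<\infty,\qquad u_z(a):=e^{-\varphi_za}\quad\text{if }y=\infty,
\]
and
\[
R(z):=\sum_{j\ge1}z^{j-1}\mu\big(u_z(D_j)\big),\qquad Q(z):=b\int_0^\infty u_z(a)\,\mu\big(z^{\#(\cD\cap(0,a))},V\ge a\big)\,da.
\]

\begin{prop}\label{prop:explicit}
For any $n\ge1$,
\[
\sum_{k\ge1}z^{k-1}\,\PP(N_{T_k}=n,T_k<y)=R(z)\,Q(z)^{n-1}.
\]
In particular, $q_y=Q(0)$ and $\PP(T<y)=R(0)/(1-Q(0))$.

Conditional on $\{N_T=n,T<y\}$, list the living individuals in cyclic contour order, starting from the one who rings. Their pairs (age, mark) are independent. The first individual has age $D(m)$, where $m$ has law $u_0(D(m))\,\mu(dm)/R(0)$. Each of the other pairs has law
\[
\frac{b}{Q(0)}\,u_0(a)\,\indic{a<V(m)\wedge D(m)}\,da\,\mu(dm).
\]
Finally, $p=\PP(T<\infty)$ is the positive root of $1-p=\mu(e^{-bpV},D=\infty)$, and \eqref{eq:intro} holds.
\end{prop}

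\begin{proof}
Let
\[
U(a):=\int\nu(d\eps)\int dL_s^{-a}(\eps)\,z^{\kappa(\eps_{[0,s)})}\,\indic{I(\eps_{[0,s)})>-y}.
\]
A jump which stays below $0$ has all its rings below $0$. So $U(a)$ is the mean number of passages at $-a$ made by $X^z$, started from $0$, before it leaves $(-y,0]$. Let $a<y<\infty$, and decompose the event of leaving through $-y$ according to the last of these passages. The strong Markov property gives $1/W_z(y)=U(a)/W_z(y-a)$. Hence $U(a)=u_z(a)$ for every $a>0$, and this extends to $y=\infty$ by monotone convergence.

In \eqref{eq:nustar} we now have $\rho=0$, and the ring of age $D_j$ has $j-1$ earlier rings on the same jump. So $\nu^*(z^\kappa,I>-y)=bR(z)$. The compensation formula for the terminal jump, with (F2), gives $\nu(z^\kappa,I>-y)=Q(z)$. Theorem \ref{thm:all} then yields the generating function. The living individuals are the terminal jumps of $\eps_1,\ldots,\eps_n$, so the same computations at $z=0$ give the laws of their ages and marks.

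For $y=\infty$, the equation $\psi_0(\varphi_0)=0$ gives
\[
Q(0)=\frac b{\varphi_0}\Big(1-\mu(e^{-\varphi_0V},D=\infty)-\mu(e^{-\varphi_0D})\Big)=1-\frac{bR(0)}{\varphi_0}.
\]
Hence $p=\varphi_0/b$, and the last assertions follow.
\end{proof}

For example, suppose that $V<\infty$ and that carriers are tested only on discharge, with sensitivity $c\in(0,1)$. Then $1-p=(1-c)\mu(e^{-bpV})$. The number of carriers at the first positive test is geometric with success probability $c(1-p)/((1-c)p)$.

\section{General infectivity: a converse}\label{sec:conv}

We now consider a general Crump--Mode--Jagers population. Each individual has an independent copy of $(V;A_1,A_2,\ldots)$, where $V\in(0,\infty]$ is the lifetime and $0<A_1\le A_2\le\cdots\le\infty$ are the ages at which it gives birth. We assume only that
\begin{itemize}
\item every finite $A_j$ is smaller than $V$, and $\PP(A_1<\infty)>0$;
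\item finitely many individuals are born in each bounded time interval.
\end{itemize}
This includes latent periods, age-dependent or random infectivity, and simultaneous births. A \emph{clock} is a ringing age $D\in(0,\infty]$, not a.s.\ infinite. Given the population, it is drawn independently for each individual, from a law which depends only on that individual's lifetime. In this section $\mu$ denotes the law of $V$.

\begin{thm}\label{thm:conv}
The following are equivalent.
\begin{enumerate}
\item[(i)] The population is a splitting tree: there is $b\in(0,\infty)$ such that, given $V$, the finite $A_j$ form a Poisson process of rate $b$ on $(0,V)$.
\item[(ii)] For every clock, $N_T$ is geometric given $\{N_T\ge1\}$.
\item[(iii)] For every bounded clock with $D\le V$, $N_T$ is geometric.
\end{enumerate}
\end{thm}

Theorem \ref{thm:first} shows that (i) implies (ii), and (ii) clearly implies (iii). We assume (iii) and deduce (i) from three lemmas.

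Number the individuals $0,1,2,\ldots$ in order of birth, breaking ties by their Ulam--Harris labels. Let $0=s_0\le s_1\le\cdots\le\infty$ be their birth times and $V_0,V_1,\ldots$ their lifetimes. Let $\beta$ be the law of $(A_1,V)$ restricted to $\{A_1<\infty\}$, and set
\[
\Omega_n:=\{s_n<\infty,\ s_n-s_i<V_i\text{ for all }i<n\}.
\]
The first lemma says that the ages and lifetimes seen at a birth time form an i.i.d.\ sample. For $n=2$ and $V=\infty$, it gives the equation of Puri and Rubin \cite{PR}, in which the distance between two independent copies of $A_1$ is distributed as $A_1$. To handle deaths we shall instead let $n\to\infty$.

\begin{lem}\label{lem:iid}
For any $n\ge1$ and any symmetric measurable $G\ge0$,
\[
\EE\Big(G\big((s_n-s_i,V_i)_{i<n}\big),\Omega_n\Big)=\beta^{\otimes n}(G).
\]
\end{lem}

\begin{proof}
Take a clock as in (iii), and set $f(a,v):=\PP(D>a\mid V=v)$. Everyone born before $T$ is alive at $T$. So $N_T>n$ if and only if $s_n<T$, which holds if and only if none of the individuals $i<n$ rings by time $s_n$. The geometric property $\PP(N_T>n)=\PP(N_T>1)^n$ thus reads
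\[
\EE\Big(\prod_{i<n}f(s_n-s_i,V_i),\Omega_n\Big)=\beta(f)^n.
\]
Let $d_1,\ldots,d_n$ be bounded Borel functions with $0<d_j(v)\le v$, and let $B_j:=\{(a,v):0\le a<d_j(v)\}$. Choose $D=d_j(V)$ with probability $\theta_j$, so that $f=\sum_j\theta_j\mathbf 1_{B_j}$. Both sides are homogeneous polynomials of degree $n$ in $\theta$ which agree on the simplex, so they have the same coefficient of $\theta_1\cdots\theta_n$. Hence the symmetrised law of $(s_n-s_i,V_i)_{i<n}$ on $\Omega_n$ agrees with $\beta^{\otimes n}$ on $B_1\times\cdots\times B_n$.

Sets of the form $B_j$ are stable under intersection, and a sequence of them increases to $\{0\le a<v\}$. They generate a $\sigma$-field which contains $\{a=0\}$ and all Borel subsets of $\{0<a<v\}$. Since $\beta(a=0)=0$, the two measures coincide.
\end{proof}

Call $f$ a \emph{test function} if it is Borel on $\mathbb R\times(0,\infty]$, takes values in $[0,1]$ and vanishes for $a\le0$. Set
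\[
\phi_f(u):=\int f(a-u,v)\,\beta(da,dv),\qquad\Theta_n:=\mathbf 1_{\Omega_n}\prod_{i<n}f(s_n-s_i,V_i).
\]
For any Borel set $B$ and $h\in(0,\infty]$, we have
\begin{align}
\EE(\Theta_n,\,V_n\in B)&=\mu(B)\,\phi_f(0)^n,\label{eq:a}\\
\EE(\Theta_n,\,V_n\in B,\,s_{n+1}-s_n\le h,\,\Omega_{n+1})&=(n+1)\int_{u\le h}\beta(du,B)\,\phi_f(u)^n.\label{eq:b}
\end{align}
Indeed, \eqref{eq:a} follows from Lemma \ref{lem:iid} because the lifetime of a newborn is independent of the past. For \eqref{eq:b}, apply the lemma at rank $n+1$ to
\[
G=\sum_{j=0}^n\indic{a_j\le h,\,v_j\in B}\prod_{i\ne j}f(a_i-a_j,v_i).
\]
At $a_i=s_{n+1}-s_i$, only the term $j=n$ can be non-zero.

\begin{lem}\label{lem:mono}
Each $\phi_f$ is non-increasing on $[0,\infty)$, and $\beta(da,dv)=g(a,v)\,da\,\mu(dv)$ with $g$ non-increasing in $a$.
\end{lem}

\begin{proof}
Let $S$ be the set of $u\ge0$ such that $\phi_f(u)\le\phi_f(0)$ for all continuous test functions $f$. It is closed. It is stable under addition, because $f(\cdot-u,\cdot)$ is again a continuous test function.

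Comparing \eqref{eq:a} and \eqref{eq:b} gives $\int\beta(du,dv)\,\phi_f(u)^n\le\phi_f(0)^n$ for all $n$. Letting $n\to\infty$ shows that $S$ contains the support of the first marginal of $\beta$. By Lemma \ref{lem:iid} with $n=2$,
\[
\PP(s_1<\eta)\ge\beta^{\otimes2}(|a_0-a_1|<\eta)>0\qquad\text{for all }\eta>0.
\]
Since $s_1>0$, the set $S$ contains arbitrarily small positive numbers, and so $S=[0,\infty)$.

Thus $\beta$ dominates, on $\{a>0\}$, each of its translates to the left. For $\mu$-a.e.\ $v$, the same is true of the law of $A_1$ on $(0,\infty)$ given $V=v$, first for rational translations and then for all by continuity. The distribution function of such a measure is concave, which proves the lemma.
\end{proof}

The next lemma is where the branching property enters. It says that a large population cannot pause before its next birth.

\begin{lem}\label{lem:pause}
Let $f$ be a test function vanishing for $a>c$, with $\phi_f(0)>0$. For any $h\in(0,\infty)$,
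\[
\EE(\Theta_n,\,s_{n+1}-s_n>h)=o\big(\phi_f(0)^n\big)\qquad\text{as }n\to\infty.
\]
\end{lem}

\begin{proof}
Let $\mathbb Q_n$ be the probability with density $\Theta_n/\phi_f(0)^n$, and let $H_n:=\{s_{n+1}-s_n>h\}$. We must show that $\mathbb Q_n(H_n)\to0$. Let $\Lambda_n$ be the number of leaves of the family tree of the individuals $0,\ldots,n$.

We first rule out trees with few leaves. Let $\Sigma(t)$ be the number of individuals born in $[0,t]$, and $\Lambda(t)$ the number of these with no child born in $[0,t]$. Put $t_0:=c+h$ and $x:=4/\phi_f(0)\ge4$. Choose $\lambda>0$ with $x\,\EE(e^{-\lambda A_1})\le1/2$, and put $z:=e^{-\lambda t_0}/(2x)<1$. We claim that
\begin{equation}\label{eq:leaves}
\EE\big(x^{\Sigma(t)}z^{\Lambda(t)}\big)\le e^{\lambda(t-t_0)}\le1,\qquad0\le t\le t_0.
\end{equation}
Let $\Gamma_j(t)$ be this expectation restricted to the event that at most $j$ generations are born in $[0,t]$, so that $\Gamma_0=0$. Suppose that $\Gamma_j$ satisfies the bound. Decompose the tree according to the children of the progenitor, and bound by $1$ the factor of each child but the first. This gives
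\[
\Gamma_{j+1}(t)\le xz+x\,\EE\big(\Gamma_j(t-A_1),A_1\le t\big)\le\tfrac12e^{-\lambda t_0}+\tfrac12e^{\lambda(t-t_0)}\le e^{\lambda(t-t_0)}.
\]
Letting $j\to\infty$ proves \eqref{eq:leaves}.

Choose $\eta>0$ with $z^{-\eta}\le2$. On $H_n\cap\{\Theta_n>0\}$ we have $s_n\le c$. The multiple $t$ of $h$ lying in $[s_n,s_n+h)$ then satisfies $t\le t_0$, $\Sigma(t)=n+1$ and $\Lambda(t)=\Lambda_n$. By Markov's inequality and a union bound over $t$,
\begin{equation}\label{eq:few}
\mathbb Q_n(H_n,\Lambda_n\le\eta n)\le(1+t_0/h)\,\phi_f(0)^{-n}x^{-n}z^{-\eta n}\le(1+t_0/h)\,2^{-n}.
\end{equation}

We turn to trees with many leaves. The function $\pi(a,v):=\int_a^{a+h}g(u,v)\,du$ is positive $\beta$-a.e. Choose $\pi_0\in(0,1)$ such that $\beta(f,\pi<\pi_0)\le\eta\,\phi_f(0)/4$. By Lemma \ref{lem:iid}, under $\mathbb Q_n$ the pairs $(s_n-s_i,V_i)_{i<n}$ form, up to order, an i.i.d.\ sample from $f\beta/\phi_f(0)$. So with probability tending to $1$, at most $\eta n/2$ of them have $\pi<\pi_0$. If moreover $\Lambda_n>\eta n$, then at least $\eta n/2-1$ leaves $i<n$ have $\pi(s_n-s_i,V_i)\ge\pi_0$.

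Condition on the family tree, birth times and lifetimes of the individuals $0,\ldots,n$. These determine $\Theta_n$. The ages at first birth of the leaves are then independent, and that of leaf $i$ is distributed as $A_1$ given $V=V_i$ and $A_1>s_n-s_i$. (Ties play no role, by Lemma \ref{lem:mono}.) Hence leaf $i$ gives birth in $(s_n,s_n+h]$ with probability at least $\pi(s_n-s_i,V_i)$. It follows that
\[
\mathbb Q_n(H_n,\Lambda_n>\eta n)\le o(1)+(1-\pi_0)^{\eta n/2-1}.
\]
Together with \eqref{eq:few}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
\emph{The first birth.} Write $g_B(a):=\int_Bg(a,v)\,\mu(dv)$. Let $B\subset(c,\infty]$ and $B'\subset(c',\infty]$ be Borel sets, with $c,c'>0$ and $\mu(B)>0$. Take $f(a,v)=\chi(a)\mathbf 1_{B'}(v)$, where $0\le\chi\le1$ is $C^1$ with compact support in $(0,c')$, and suppose that $\phi_f(0)>0$. Such an $f$ exists because $\beta$ is non-zero and carried by $\{0<a<v\}$. Set
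\[
b_f:=-\phi_f'(0)/\phi_f(0)\ge0.
\]
For small $h$, the conditions $\Theta_n>0$, $V_n\in B$ and $s_{n+1}-s_n\le h$ imply $\Omega_{n+1}$. So \eqref{eq:a}, \eqref{eq:b} and Lemma \ref{lem:pause} give, for all small $h$,
\[
\lim_{n\to\infty}n\int_0^hg_B(u)\,\Big(\frac{\phi_f(u)}{\phi_f(0)}\Big)^n\,du=\mu(B).
\]
In particular $g_B(0+)>0$. After the substitution $u=x/n$, the integrand tends to $g_B(0+)e^{-b_fx}$. Fatou's lemma shows that $b_f>0$ and $g_B(0+)<\infty$. For $h$ small we then have $\phi_f(u)/\phi_f(0)\le e^{-b_fu/2}$ on $[0,h]$, and dominated convergence gives
\[
g_B(0+)/\mu(B)=b_f.
\]
The left-hand side does not involve $f$, and the right-hand side does not involve $B$. Both therefore equal a constant $b\in(0,\infty)$.

The equality $b_f=b$ says that $\int(\chi'-b\chi)\,g_{B'}\,da=0$. This also holds when $\phi_f(0)=0$, since $\chi'$ vanishes wherever $\chi$ does. Thus $g_{B'}'=-b\,g_{B'}$ on $(0,c')$ in the sense of distributions, and so $g_{B'}(a)=\mu(B')\,be^{-ba}$ there. As $c'$ and $B'$ are arbitrary,
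\[
\beta(da,dv)=be^{-ba}\,\indic{a<v}\,da\,\mu(dv).
\]

\emph{Later births.} Compare the population with the splitting tree of birth rate $b$ and lifetime law $\mu$. Both satisfy (iii), so both satisfy Lemma \ref{lem:iid}, with the same $\beta$. We show by induction that $(V,A_1,\ldots,A_n)$ has the same law in both. The case $n=1$ has just been proved. Assume the claim for $n$, and fix $t>0$ with $\mu((t,\infty])>0$.

Let $\Xi$ be the law of $(V_0,s_1,\ldots,s_n)$ restricted to the event
\[
\{s_n\le t<s_{n+1}\}\cap\{V_0,\ldots,V_n>t\}.
\]
This event is the difference of $\{s_n\le t,\ V_0,\ldots,V_n>t\}\subset\Omega_n$ and $\{s_{n+1}\le t,\ V_0,\ldots,V_n>t\}\subset\Omega_{n+1}$. Birth times can be recovered by ranking ages, and the lifetime of a newborn is independent of the past. So Lemma \ref{lem:iid} shows that $\Xi$ is the same for the two populations.

Split $\Xi$ according to whether the individuals $1,\ldots,n$ are all children of the progenitor. If they are not, nobody has more than $n-1$ children by time $t$. This part of $\Xi$ is unchanged when all children of rank greater than $n$ are removed from the population. By the induction hypothesis, it is the same for the two populations. Hence so is the other part, which for $a_n\le t<v$ equals
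\[
\PP(V\in dv,\,A_1\in da_1,\ldots,A_n\in da_n,\,A_{n+1}>t)\ \prod_{i=1}^n\Big(\mu((t,\infty])\,e^{-b(t-a_i)}\Big).
\]
The product is positive, so the first factor is the same for the two populations. As $t$ ranges over the rationals, this factor determines the conditional tail of $A_{n+1}$ on $[A_n,V)$ given $(V,A_1,\ldots,A_n)$. Since $A_{n+1}\in[A_n,V)\cup\{\infty\}$, it determines the conditional law of $A_{n+1}$. This completes the induction and proves (i).
\end{proof}

\begin{rem}
Births at the instant of death must be excluded. Cut each lifetime of a Markov birth--death process at the points of an independent Poisson process, and regard each piece as a child of the previous one. The resulting population does not satisfy (i). It does satisfy (ii), by Theorem \ref{thm:first} with each chain of pieces taken as one mark.
\end{rem}

\begin{rem}
The proof uses clocks which depend on the lifetime. It does not decide whether a much smaller family, such as the independent exponential clocks, already characterises splitting trees.
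\end{rem}

\end{document}
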